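\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}

\title{\bf Finite-dimensional reductions of the elliptic R-operator\\ for arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study restrictions of the rank 1 elliptic hypergeometric R-operator to finite-dimensional spaces of holomorphic functions, for all bases $0<|p|,|q|<1$. For every spin we find the largest space admitting such a restriction, and we show that it carries an invertible solution of the Yang-Baxter equation. When $q^a=p^b$, this space may contain derivatives of theta functions and may be larger than every two-index module of the same spin. Commensurate bases also admit a second reduction, valid for every complex spin, in which the kernel is evaluated on a grid of $ab$ points. For $p=q^2$ it gives the free-fermion R-matrix of the Felderhof model in its checkerboard Ising form.
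\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Solvable lattice models and quantum spin chains are built from solutions of the Yang-Baxter equation (YBE)
\begin{equation}\label{YBE}
\R_{12}(u-v)\,\R_{13}(u)\,\R_{23}(v)=\R_{23}(v)\,\R_{13}(u)\,\R_{12}(u-v).
\end{equation}
Discrete spins lead to matrices and continuous spins to integral operators. It is natural to ask which matrices are contained in a given integral operator.

At the elliptic level the basic matrices are those of Baxter \cite{Bax} and Felderhof \cite{Fel}; see also Krichever \cite{Kri}. Baxter's matrix leads to the Sklyanin algebra and its representations in theta functions \cite{Skl}. Spiridonov \cite{Sp3} joined two Sklyanin algebras, with the bases $p$ and $q$ exchanged, into the elliptic modular double. Derkachov and Spiridonov \cite{DS} constructed the R-operator of this double from the elliptic beta integral \cite{Sp1}.

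Finite-dimensional modules of the double were found in \cite{RR,DS,DS2}. They consist of products of theta functions with bases $p$ and $q$ and have dimension $(n+1)(m+1)$. Chicherin, Derkachov and Spiridonov \cite{CDS} restricted the R-operator to them and obtained two-index solutions of \eqref{YBE}. The one-index matrices were later factorized in \cite{CD}. The result of \cite{CDS} assumes that $p$ and $q$ are incommensurate, and it does not assert that there are no other restrictions. The conclusion of that paper leaves two problems open: the case of commensurate bases, and the integral operator and hierarchy behind Felderhof's matrix.

Our aim is to remove the assumption on the bases and to treat both problems. We prove the following.
\begin{itemize}
\item For all $p,q$ and every spin, the double has a largest finite-dimensional module of holomorphic functions. We give it explicitly, with its dimension (Theorem~\ref{T1}). For incommensurate bases the known modules are the largest ones. For commensurate bases new modules appear.
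\item The R-operator restricts to these modules and yields invertible solutions of \eqref{YBE}. Every finite-dimensional restriction to holomorphic functions is contained in one of these (Theorem~\ref{T2}).
\item If $q^a=p^b$, the kernel of the same operator, evaluated on $ab$ points in each variable, solves \eqref{YBE} for all complex spins (Theorem~\ref{T3}). The case $p=q^2$ is the free-fermion model.
\end{itemize}

We use the YBE for incommensurate bases from \cite{CDS} as an input. The weights in Theorem~\ref{T3} are of Kashiwara-Miwa type \cite{KM,HY}, and we do not claim them as new. Bazhanov and Sergeev \cite{BS} obtained that model from the beta integral by an asymptotic expansion as one base tends to a root of unity. Our point is that there is an exact reduction with both bases inside the unit disc.

The paper is organized as follows. Sect.~2 describes the double, states the classification and proves it for incommensurate bases. Sect.~3 treats commensurate bases. In Sect.~4 we continue the R-operator analytically and restrict it. Sect.~5 contains the reduction to a grid, and Sect.~6 lists what remains open.

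\section{The elliptic modular double}

\subsection{Generators}

Let $\operatorname{Im}\tau,\operatorname{Im}\eta>0$, and put $p^{1/2}=e^{\pi\ii\tau}$, $q^{1/2}=e^{2\pi\ii\eta}$, $\sqrt{pq}=p^{1/2}q^{1/2}$. We use
$$
\theta_p(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx},\qquad
[x]_n=\prod_{j=0}^{n-1}\theta_p(q^jx).
$$
Several arguments, or signs $\pm$ in the argument of $\theta_p$ or $\Gamma$, denote a product. One has $\theta_p(px)=\theta_p(1/x)=-x^{-1}\theta_p(x)$ and
$$
\Gamma(qx)=\theta_p(x)\Gamma(x),\qquad \Gamma(px)=\theta_q(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1 .
$$
A function is called even if $f(1/z)=f(z)$. Let $\cM$ be the field of meromorphic functions on $\C^*$ and $\cO$ the space of even holomorphic functions. Write $T^\nu f(z)=f(q^\nu z)$.

To a spin $g\in\C$ we attach $\ell=\sqrt{pq}\,e^{-2\pi\ii g}$ and $\lambda=\ell^2$. Let $\cA_\lambda$ be the four-dimensional space of $F\in\cM$ that satisfy $F(pz)=\lambda^{-1}F(z)$ and have no singularities except simple poles at $z^2\in p^\Z$. Its elements are the multiples of
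$$
F_s(z)=\frac{\theta_p(s_1z,s_2z,s_3z,s_4z)}{z\,\theta_p(z^2)},\qquad s_1s_2s_3s_4=\lambda .
$$
The linear span of the Sklyanin generators of spin $g$ used in \cite{CDS} consists of the operators
$$
D_F=F(z)\,T^{1/2}+F(1/z)\,T^{-1/2},\qquad F\in\cA_\lambda .
$$
Exchanging $p$ and $q$ gives the second half of the double. We call a space \emph{invariant} if both halves preserve it.

Put $\Theta_n(p)=\{f\in\cO: f(pz)=(pz^2)^{-n}f(z)\}$. This is the space of forms of degree $n$ in a basis of $\Theta_1(p)$, and it is zero for $n<0$. For $\lambda=q^{-n}$ the operators $D_F$ preserve it \cite{Skl}. If $h\in\cM$ satisfies $h(qz)=(qz^2)^{-m}h(z)$, then
\begin{equation}\label{sharp}
D_F(hf)=h^\sharp\, D_{z^{-m}F}f,\qquad h^\sharp(z)=z^mh(q^{1/2}z),\qquad z^{-m}F\in\cA_{\lambda p^m}.
\end{equation}
The map $h\mapsto h^\sharp$ preserves $\Theta_m(q)$. Hence the span of products $\Theta_n(p)\Theta_m(q)$ is invariant for $\lambda=q^{-n}p^{-m}$. These values of $\lambda$ are the two spin lattices of \cite{CDS}.

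\subsection{Finite-dimensional representations}

Let $\Lambda\subset\C^*$ be the group generated by $p$ and $q$. The bases are \emph{commensurate} if $q^a=p^b$ for some positive integers $a,b$. In that case we take the smallest such pair, which need not be coprime, and put
\begin{equation}\label{wxi}
P=q^a=p^b,\qquad w(z)=z^{ab-a-b}\,[z^2]_a,\qquad \xi(z)=z\,w'(z).
\end{equation}
For $n,m\ge0$ define
$$
W_{n,m}=\begin{cases}\Theta_n(p)\Theta_m(q)&\text{for incommensurate bases},\\[2pt]
\sum_{i\ge0}\xi^i\,\Theta_{n-ia}(p)\,\Theta_{m-ib}(q)&\text{for commensurate bases},\end{cases}
$$
and
\begin{equation}\label{V}
\cV_\lambda=\sum_{n,m\ge0:\ q^np^m=1/\lambda}W_{n,m}.
\end{equation}
An empty sum is zero.

\begin{theorem}\label{T1}
For all $p,q,\lambda$ the space $\cV_\lambda$ is invariant, and it contains every finite-dimensional invariant subspace of $\cO$. Each $W_{n,m}$ in \eqref{V} is invariant and has dimension $(n+1)(m+1)$. For commensurate bases and $1/\lambda=q^{\rho-1}p^{\sigma-1}P^k$, with $1\le\rho\le a$, $1\le\sigma\le b$, $k\ge0$,
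\begin{equation}\label{dim}
\dim\cV_\lambda=\begin{cases}(\rho+aj)(\sigma+bj),&k=2j,\\ (j+1)(abj+a\sigma+b\rho),&k=2j+1.\end{cases}
\end{equation}
\end{theorem}

For $k=2j+1$ the two largest summands in \eqref{V} have codimensions $\rho(b-\sigma)$ and $\sigma(a-\rho)$. So for $\rho<a$ and $\sigma<b$ the module $\cV_\lambda$ is larger than all of them.

\subsection{Incommensurate bases}

Let $\mathcal K_p$ and $\mathcal K_q$ be the fields of $p$-periodic and $q$-periodic functions in $\cM$. They are linearly disjoint over $\C$. Indeed, take a shortest relation $\sum k_ih_i=0$ with $k_i\in\mathcal K_p$, $k_1=1$, and $\C$-independent $h_i\in\mathcal K_q$. Applying $T-1$ shows that every $k_i$ is $q$-periodic, hence constant, which is absurd. In particular $\dim W_{n,m}=(n+1)(m+1)$.

Let $0\ne V\subset\cM$ be finite-dimensional and invariant, and let $N=\dim_{\mathcal K_q}\mathcal K_qV$. The Casorati determinant gives an operator $\mathcal L=\sum_{j=0}^Nc_j(z)T^j$, with $c_N=1$ and $c_0\ne0$, that generates the left ideal of difference operators in $T^{\pm1}$ annihilating $V$. Since $\mathcal LD_F$ annihilates $V$,
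$$
\mathcal LD_F=(\alpha T^{1/2}+\beta T^{-1/2})\,\mathcal L .
$$
The extreme coefficients give $\alpha=F(q^Nz)$ and $\beta=F(1/z)\,c_0(z)/c_0(q^{-1/2}z)$. The coefficient of $T^{1/2}$ gives
$$
c_0(z)F(z)+c_1(z)F(1/qz)=\alpha\, c_0(q^{1/2}z)+\beta\, c_1(q^{-1/2}z).
$$
Fix a generic $z$ and choose $F\ne0$ vanishing at $1/z$, $1/qz$ and $q^Nz$. Then $F(z)=0$. The fourth zero of $F$ is $zq^{1-N}/\lambda$, so $\lambda\in q^{1-N}p^\Z$.

Together with the same argument for the other half, this shows that $\lambda=q^{-n}p^{-m}$, where $n+1$ and $m+1$ are the ranks of $V$ over $\mathcal K_q$ and $\mathcal K_p$. The conclusion applies equally to $W_{n,m}$ and to $V+W_{n,m}$, so all three spaces have the same ranks. Thus $V\subset\mathcal K_qW_{n,m}\cap\mathcal K_pW_{n,m}$. Divide by $\phi h$, with fixed nonzero $\phi\in\Theta_n(p)$ and $h\in\Theta_m(q)$. Linear disjointness then shows that this intersection is $W_{n,m}$. This proves Theorem~\ref{T1} for incommensurate bases, even for meromorphic $V$.

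\section{Commensurate bases}

In this section $q^a=p^b=P$. The function $[x]_a$ has simple zeros at $x\in\Lambda$, and
\begin{equation}\label{mult}
[qx]_a=(-x)^{-b}p^{-b(b-1)/2}[x]_a,\qquad [px]_a=(-x)^{-a}q^{-a(a-1)/2}[x]_a .
\end{equation}
Hence $[xz]_a[x/z]_a\in\Theta_a(p)\cap\Theta_b(q)$. Fix two functions $X,Y$ of this form, with generic values of $x$.

By \eqref{mult}, $w$ has the same multipliers as $XY$ under $p$ and $q$. Its zeros are simple and lie at $z^2\in\Lambda$. The Wronskian $z(XY'-YX')$ has these multipliers too, and it vanishes at these points because $Y/X$ is even and $\Lambda$-periodic. So it equals $\kappa w$ with a constant $\kappa\neq0$. In particular $w$ is odd and $\xi$ is even.

For $\lambda=q^{-n}p^{-m}$ with $n,m\in\Z$, put
$$
d=nb+ma,\qquad Uf(z)=(Pz^2)^df(Pz),\qquad
\cH_\lambda=\sum_{q^{n'}p^{m'}=1/\lambda}\Theta_{n'}(p)\Theta_{m'}(q)\ \subset\ \Theta_d(P).
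$$
The integer $d$ depends only on $\lambda$, and $U$ commutes with all $D_F$, $F\in\cA_\lambda$.

\subsection{Invariant spaces of theta functions}

\begin{lemma}\label{Lcurve}
If the operators $D_F$, $F\in\cA_\lambda$, preserve a space $V\subset\Theta_d(P)$, then $V\subset\cH_\lambda$. Moreover, for $n,m\ge0$,
\begin{equation}\label{dimprod}
\dim\Theta_n(p)\Theta_m(q)=(n+1)(m+1)-(n+1-a)_+(m+1-b)_+ .
\end{equation}
In the notation of Theorem~\ref{T1}, $\dim\cH_\lambda$ equals $\rho\sigma$ for $k=0$ and $ab(k-1)+a\sigma+b\rho$ for $k\ge1$.
\end{lemma}

\begin{proof}
\emph{Gluing conditions.} Let $z_0^2=p^l$ with $l\in\Z$, and put
$$
\delta_j(f)=f(z_0q^{j/2})-\lambda^{jl}f(z_0q^{-j/2}).
$$
With $\alpha(x)=F(x/z_0)$ we have
$$
D_Ff(z_0x)=\lambda^{-l}\alpha(x)f(z_0q^{1/2}x)+\alpha(1/x)f(z_0q^{-1/2}x).
$$
For $f\in V$ the residue at $x=1$ vanishes, so $\delta_1(f)=0$. For $0<j<a$ the same formula gives
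$$
\delta_j(D_Ff)=\lambda^{-l}\alpha(q^{j/2})\,\delta_{j+1}(f)+\alpha(q^{-j/2})\,\delta_{j-1}(f).
$$
Since $\delta_0=0$, induction shows that $\delta_j$ vanishes on $V$ for $0\le j\le a$.

\emph{A nodal curve.} Let $\PP_p$ be the quotient of $\C^*/p^\Z$ by $z\mapsto1/z$. It is a projective line with $H^0(\PP_p,\cO(n))=\Theta_n(p)$. Define $\PP_q$ and $\PP_P$ in the same way, and let $C$ be the image of $\PP_P\to\PP_p\times\PP_q$.

We have $p^\Z\cap q^\Z=P^\Z$. Therefore a fibre of this map has more than one point exactly when it contains a point $z$ with $z^2=q^jp^l$, $0<j<a$, $b\nmid l$. The fibre then consists of the two points $z$ and $zq^{-j}$. There are $4(a-1)(b-1)$ such $z$ modulo $P^\Z$, and hence $(a-1)(b-1)$ double fibres.

In particular the map is birational onto $C$. Its two components have degrees $b$ and $a$, so $C$ has bidegree $(a,b)$ and equation $X\otimes Y-Y\otimes X=0$. Its arithmetic genus is $(a-1)(b-1)$, and its normalization is rational. So the double fibres are ordinary nodes, and there are no other singularities.

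The conditions $\delta_j=0$ are the gluing conditions for $\cO(n,m)$ at these nodes. Indeed, they hold for any product of even functions with the multipliers of $\Theta_n(p)$ and $\Theta_m(q)$ that are regular there. Thus $V\subset H^0(C,\cO(n,m))$. Formula \eqref{dimprod} follows because a form vanishes on $C$ only if the equation of $C$ divides it.

\emph{Sections on $C$.} The pair $(X:Y)$ defines maps $\psi_p:\PP_p\to\PP^1$ and $\psi_q:\PP_q\to\PP^1$ of degrees $a$ and $b$, and $C$ is their fibre product. So the direct image of $\cO_C(n,m)$ on $\PP^1$ is $\psi_{p*}\cO(n)\otimes\psi_{q*}\cO(m)$. Split the two factors as $\bigoplus\cO(e_i)$ and $\bigoplus\cO(e_j')$, with generators $\phi_i\in\Theta_{n-ae_i}(p)$ and $h_j\in\Theta_{m-be'_j}(q)$. Then $H^0(C,\cO(n,m))$ is the direct sum of the spaces
$$
\phi_ih_j\,\C[X,Y]_{e_i+e_j'}\ \subset\ \Theta_{n+ae_j'}(p)\,\Theta_{m-be_j'}(q).
$$
Conversely, all elements of $\cH_\lambda$ satisfy the gluing conditions. Hence $H^0(C,\cO(n,m))=\cH_\lambda$.

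Counting sections of all twists gives $\psi_{p*}\cO(\rho-1)=\cO^{\rho}\oplus\cO(-1)^{a-\rho}$, and similarly for $\psi_q$. Therefore
$$
\dim\cH_\lambda=\rho\sigma(k+1)+(a\sigma+b\rho-2\rho\sigma)k+(a-\rho)(b-\sigma)(k-1)_+ ,
$$
which is the stated value.
\end{proof}

\subsection{Derivatives of theta functions}

Differentiating the quasiperiodicity relations of $w$ gives
\begin{equation}\label{xiq}
\xi(qz)=(qz^2)^{-2b}(\xi-4b\,w),\qquad \xi(Pz)=(Pz^2)^{-2ab}(\xi-4ab\,w).
\end{equation}
Consequently
\begin{equation}\label{Uxi}
(U-1)^i(\xi^if)=i!\,(-4ab\,w)^if,\qquad f\in\Theta_{d-2abi}(P).
\end{equation}
So the sum defining $W_{n,m}$ is direct, and $\cV_\lambda=\bigoplus_i\xi^i\cH_{\lambda P^{2i}}$. The dimensions \eqref{dimprod} telescope to $\dim W_{n,m}=(n+1)(m+1)$. Summing $\dim\cH_{\lambda P^{2i}}$ over $i$ gives \eqref{dim}.

Now put $q_\epsilon=qe^\epsilon$. The bases $p,q_\epsilon$ are incommensurate for all but countably many $\epsilon$.

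\begin{lemma}\label{Lflat}
Every $f\in W_{n,m}$ is the value at $\epsilon=0$ of a holomorphic family $f_\epsilon\in\cO$ with $f_\epsilon\in\Theta_n(p)\Theta_m(q_\epsilon)$ for small $\epsilon\ne0$. Conversely, suppose that $f_\epsilon(z)$ is holomorphic in $\epsilon$ at $0$ for generic $z$, and that $f_\epsilon\in\Theta_n(p)\Theta_m(q_\epsilon)$ for a dense set of $\epsilon$. Then $f_0\in W_{n,m}$.
\end{lemma}

\begin{proof}
Elements of $\Theta_m(q)$ extend to holomorphic families in $\Theta_m(q_\epsilon)$, and families can be multiplied. So for the first claim it suffices to treat $\xi\in W_{a,b}$.

Extend $X,Y$ to $X_\epsilon,Y_\epsilon\in\Theta_b(q_\epsilon)$. The family $\epsilon^{-1}(XY_\epsilon-YX_\epsilon)$ lies in $\Theta_a(p)\Theta_b(q_\epsilon)$. Its value at $0$ is $\xi_0=X\dot Y-Y\dot X$, where the dot is $\partial_\epsilon$ at $0$. Differentiating $X_\epsilon(q_\epsilon z)=(q_\epsilon z^2)^{-b}X_\epsilon(z)$ gives
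$$
\dot X(qz)=(qz^2)^{-b}(\dot X-zX'+bX),
$$
and the same holds for $Y$. Hence $\xi_0(qz)=(qz^2)^{-2b}(\xi_0-\kappa w)$, and \eqref{xiq} shows that $\xi-(4b/\kappa)\xi_0\in\Theta_{2b}(q)$. Since $X$ and $Y$ are coprime binary forms of degree $b$,
$$
\Theta_{2b}(q)=X\Theta_b(q)+Y\Theta_b(q)\subset\Theta_a(p)\Theta_b(q).
$$
So $\xi$ extends.

The extensions of a basis of $W_{n,m}$ stay independent for small $\epsilon$. There are $(n+1)(m+1)$ of them, so they form a basis of $\Theta_n(p)\Theta_m(q_\epsilon)$. By Cramer's rule at $(n+1)(m+1)$ generic points, the coordinates of $f_\epsilon$ in this basis are holomorphic at $\epsilon=0$. This proves the converse.
\end{proof}

The generators of both halves depend holomorphically on $\epsilon$ when $\lambda=q_\epsilon^{-n}p^{-m}$. By Lemma~\ref{Lflat}, each $W_{n,m}$ is therefore invariant, and so is $\cV_\lambda$.

\subsection{Completeness}

We need the elements of the Sklyanin algebra that are special to torsion points; compare \cite{BJ}. For arbitrary $\lambda$, let $\cB_\lambda$ be the space of $G\in\cM$ with
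$$
G(pz)=\lambda^{-a}G(z),\qquad G(qz)=\lambda^{-b}G(z),
$$
and no singularities except simple poles at $z^2\in\Lambda$. By \eqref{mult} it contains
$$
G_s(z)=\frac{\prod_{r=1}^4[s_rz]_a}{z^a[z^2]_a},\qquad s_1s_2s_3s_4=\lambda q^{1-a}.
$$
Three of the four zeros of $G_s$ modulo $\Lambda$ can be placed arbitrarily, so every element of $\cB_\lambda$ is a multiple of some $G_s$.

\begin{lemma}\label{Lcent}
For $G\in\cB_\lambda$, the operator $Z_G=G(z)T^{a/2}+G(1/z)T^{-a/2}$ is a product of $a$ operators $D_F$ with $F\in\cA_\lambda$.
\end{lemma}

\begin{proof}
Let $q$ be generic at first. Define $c_{n,k}(z)$ for $0\le k\le n$ by $c_{0,0}=1$ and
$$
c_{n,k}(z)=-\frac{z^3\theta_p(q^n)\,c_{n-1,k-1}(q^{-1/2}z)}{\theta_p(q^k,q^{n-k}z^2)}
=-\frac{z^{-3}\theta_p(q^n)\,c_{n-1,k}(q^{1/2}z)}{\theta_p(q^{n-k},q^kz^{-2})} .
$$
The first recursion applies for $k>0$ and the second for $k<n$. They are compatible, since applying them in either order gives the same factor. Up to normalization these are the coefficients of Zabrodin's intertwiner \cite{Zab}. Put
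$$
D^{(n)}(s)=\sum_{k=0}^nc_{n,k}(z)\prod_{r=1}^4[s_rz]_{n-k}[s_r/z]_k\;T^{n/2-k}.
$$
We claim that
\begin{equation}\label{prod}
D^{(n)}(s)=D^{(1)}(s_1,s_2,s_3,q^{n-1}s_4)\;D^{(n-1)}(q^{1/2}s_1,q^{1/2}s_2,q^{1/2}s_3,q^{-1/2}s_4).
\end{equation}
The coefficients with $k=0,n$ agree by the recursions. For $0<k<n$, cancelling common factors leaves, with $t=s_4$,
\begin{multline*}
\frac{c_{n-1,k}(q^{1/2}z)}{z\theta_p(z^2)}\,\theta_p(q^{n-1}tz,t/qz)
+\frac{z\,c_{n-1,k-1}(q^{-1/2}z)}{\theta_p(z^{-2})}\,\theta_p(q^{n-1}t/z,tz/q)\\
=c_{n,k}(z)\,\theta_p(q^{n-k-1}tz,q^{k-1}t/z).
\end{multline*}
All three terms are theta functions of order two in $t$ with the same multiplier. For generic $q$ it suffices to check the identity at $t=qz^{\pm1}$, where it becomes the two recursions. This proves \eqref{prod}.

Now let $q^a$ tend to $p^b$ and take $n=a$. The coefficients $c_{a,k}$ with $0<k<a$ vanish because $\theta_p(q^a)=0$. Also $c_{a,a}(1/z)=c_{a,0}(z)=q^{-a(a-1)/4}/(z^a[z^2]_a)$. So $D^{(a)}(s)$ is a nonzero multiple of $Z_{G_s}$. Since $D^{(1)}(s)=D_{F_s}$, iterating \eqref{prod} proves the lemma.
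\end{proof}

Let $0\ne V\subset\cO$ be finite-dimensional and invariant. We show in three steps that $V\subset\cV_\lambda$. Write $P^{1/2}=q^{a/2}$.

\emph{Step 1: $\lambda\in\Lambda$.} Each product $Z_GZ_{G'}$ has the form $\sum_jE_j(z)T^{aj}$ with $E_j(Pz)=\lambda^{-2abj}E_j(z)$. Operators of this form commute with one another, so these products have a common eigenvector $f\in V$. Some $h=Z_{G'}f$ is nonzero, because the values $G'(z)$ and $G'(1/z)$ are independent for generic $z$. We obtain constants $\chi(G)$ such that
$$
G(z)\,h(P^{1/2}z)+G(1/z)\,h(P^{-1/2}z)=\chi(G)f(z).
$$
Fix generic $y,z$ and choose $G\ne0$ vanishing at $y$, $1/y$ and $1/z$. Evaluation at $y$ gives $\chi(G)=0$. Evaluation at $z$ then gives $G(z)=0$. The fourth zero of $G$ is $z/\lambda$ modulo $\Lambda$, so $\lambda\in\Lambda$.

\emph{Step 2: a power of $U-1$ annihilates $V$.} Now $d$ and $U$ are defined. Put
$$
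H=P^{d/4}z^dT^{a/2},\qquad N=H-H^{-1},\qquad \varphi=XY/w .
$$
Then $H^2=U$, and $z\mapsto1/z$ conjugates $H$ to $H^{-1}$. The function $\varphi$ is odd and $\Lambda$-periodic, with a simple pole at every point with $z^2\in\Lambda$. Lemma~\ref{Lcent}, applied to $G=z^d$ and $G=z^d\varphi$, shows that $H+H^{-1}$ and $\varphi N$ preserve $V$. So does $N^2=(H+H^{-1})^2-4$. Furthermore,
\begin{equation}\label{phiN}
(\varphi N)^j=\prod_{i=0}^{j-1}\varphi(P^{i/2}z)\cdot N^j .
\end{equation}
If $f\in V$ were an eigenvector of $N^2$ with nonzero eigenvalue, then $V$ would contain $\bigl(\varphi(z)\varphi(P^{1/2}z)\bigr)^jf$ for all $j$. This contradicts $\dim V<\infty$. Hence $N^2$ is nilpotent on $V$, and $U-1=HN$ gives the claim.

\emph{Step 3.} We may replace $V$ by $V+\cV_\lambda$. Put $V_j=V\cap\ker(U-1)^{j+1}$ and let $f\in V_j$. Since $(\varphi N)^jf$ is holomorphic, \eqref{phiN} shows that $N^jf$ vanishes to order at least $j$ at $z^2\in\Lambda$. It has parity $(-1)^j$ and lies in $\ker N$, where $H$ preserves parity. So $(U-1)^jf=H^jN^jf$ equals $w^jy$ with $y\in\Theta_{d-2abj}(P)$.

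The operators $D_F$ commute with $U$, and $w^\sharp$ is proportional to $w$. By \eqref{sharp}, the functions $y$ obtained from $V_j$ form a space preserved by all $D_F$ with $F\in\cA_{\lambda P^{2j}}$. Lemma~\ref{Lcurve} gives $y\in\cH_{\lambda P^{2j}}$, so $\xi^jy\in\cV_\lambda$. By \eqref{Uxi}, subtracting a multiple of $\xi^jy$ from $f$ leaves an element of $V_{j-1}$. Induction on $j$ gives $V\subset\cV_\lambda$ and completes the proof of Theorem~\ref{T1}.

\medskip
\emph{Remark.} Allowing poles gives no essentially different modules. Steps 1 and 2 apply to even meromorphic functions as well. They show that the poles of $V$ lie in finitely many $P$-orbits and have bounded order. We can clear them by a form $h$ in $X,Y$, of some degree $e$, whose divisor is invariant under $p^{1/2}$ and $q^{1/2}$. Then $h^\sharp$ is proportional to $h$ for both halves, and \eqref{sharp} gives $V\subset h^{-1}\cV_{\lambda P^{-e}}$.

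\section{The general elliptic R-operator}

\subsection{Analytic continuation}

The bases are arbitrary again. For spins $g_1,g_2$ put
$$
A_1=e^{-\pi\ii(u+g_1-g_2)},\quad A_2=e^{-\pi\ii(u-g_1+g_2)},\quad
B=\sqrt{pq}\,e^{\pi\ii(u-g_1-g_2)},\quad B'=\sqrt{pq}\,e^{\pi\ii(u+g_1+g_2)},
$$
so that $A_iB=\ell_i$. The R-operator of \cite{DS} is
\begin{multline}\label{R}
[\R(u)\Psi](z_1,z_2)=\frac{\Gamma(B'z_1^{\pm}z_2^{\pm})}{\Gamma(A_1^2,A_2^2)}\\
\times\iint\Gamma(A_1z_2^\pm x_1^\pm,\,Bx_1^\pm x_2^\pm,\,A_2z_1^\pm x_2^\pm)\,\Psi(x_1,x_2)\,d\mu(x_1)\,d\mu(x_2),
\end{multline}
where
$$
d\mu(x)=\prod_{j\ge1}(1-p^j)(1-q^j)\cdot\frac{dx}{4\pi\ii\, x\,\Gamma(x^{\pm2})}.
$$
The contours are unit circles when $|A_1z_2^{\pm1}|$, $|A_2z_1^{\pm1}|$ and $|B|$ are less than $1$. The operator is symmetric under exchange of the two spaces together with their spins. We shall use the elliptic beta integral \cite{Sp1}
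\begin{equation}\label{beta}
\int\prod_{r=1}^6\Gamma(t_rx^\pm)\,d\mu(x)=\prod_{r<s}\Gamma(t_rt_s),\qquad t_1\cdots t_6=pq,\quad |t_r|<1 .
\end{equation}

The special spins lie outside the domain of convergence of \eqref{R}. The next lemma shows that the operator nevertheless has a definite value there.

\begin{lemma}\label{Lreg}
Let $\Psi\in\cO\otimes\cO$ depend holomorphically on the parameters. Then $\R\Psi$ continues to a meromorphic function of $(\tau,\eta,g_1,g_2,u,z_1,z_2)$. For every $(\tau,\eta,g_1,g_2)$ it is jointly holomorphic in all variables at generic $(u,z_1,z_2)$.
\end{lemma}

\begin{proof}
We use the standard description of pinches; compare \cite[Sect.~10]{Rains}. Suppose that the $x$-dependent poles of a meromorphic integrand lie at $x^{\pm1}=s_rp^iq^j$, $i,j\ge0$. Its integral over the unit circle, defined for $|s_r|<1$, continues meromorphically, and new poles occur only on the hypersurfaces $s_rs_{r'}p^iq^j=1$. Indeed, away from them a contour separates the two families of poles. Near them, the sum of residues at one family has the resultant of the two families as its denominator.

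Integrate first over $x_2$, where the $s_r$ are $Bx_1^{\pm1}$ and $A_2z_1^{\pm1}$. In the remaining integral over $x_1$ the $s_r$ are
$$
A_1z_2^{\pm1},\qquad \ell_2z_1^{\pm1},\qquad \pm Bp^{e/2}q^{e'/2}\quad(e,e'\in\{0,1\}).
$$
Every resulting polar hypersurface involves $u$, $z_1$ or $z_2$, except possibly those of the form $\lambda_2p^iq^j=1$. The opposite order of integration gives the same meromorphic function, with the possible exceptions $\lambda_1p^iq^j=1$ instead. A polar set has pure codimension one, and these two families have no common component. So neither family occurs.
\end{proof}

\subsection{Reductions to finite-dimensional representations}

\begin{theorem}\label{T2}
Let $p,q$ and the spins be arbitrary, and let $u$ be generic.
\begin{enumerate}
\item[(i)] The operator $\R(u)$ maps $\cV_{\lambda_1}\otimes\cO$ into $\cV_{\lambda_1}\otimes\cM$. If a finite-dimensional space $V\subset\cO$ has this property for all $g_2$ and generic $u$, then $V\subset\cV_{\lambda_1}$.
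\item[(ii)] The operator $\R(u)$ preserves $\cV_{\lambda_1}\otimes\cV_{\lambda_2}$. The resulting matrices satisfy $\R(-u)\R(u)=1$, and they satisfy \eqref{YBE} on $\cV_{\lambda_1}\otimes\cV_{\lambda_2}\otimes\cV_{\lambda_3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The reduction formula.} We start with incommensurate bases and follow the computation of \cite{CDS}, checking that it gives the value of the continued operator. Write $\ell=\ell_1$ and
$$
K(z,y)=\Gamma(\sqrt{pq}\,\ell^{-1}z^\pm y^\pm),\qquad
\phi^\alpha_{z,x}(y)=\frac{\Gamma(\alpha\ell^{-1}x^\pm y^\pm)}{\Gamma(\alpha z^\pm y^\pm)},\qquad
\alpha_\pm=\sqrt{pq}\,e^{-\pi\ii(\pm u+g_1+g_2)} .
$$
Let $\ell^2=q^{-n}p^{-m}$ and $\Omega=\{\ell q^ip^j:0\le i\le n,\ 0\le j\le m\}$. Note that $\Omega^{-1}=\Omega$. The difference equations for $\Gamma$ show that $\phi^\alpha_{z,x}\in W_{n,m}$ for $x\in z\Omega$. They also show that $K(z,y)$ is proportional, as a function of $z$, to
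$$
\prod_{i<n}\theta_p(q^i\tilde yz^\pm)\prod_{j<m}\theta_q(p^j\tilde yz^\pm),\qquad \tilde y=\sqrt{pq}\,\ell y .
$$
For generic $y$, the shifts $y\mapsto q^ip^jy$ with $0\le i\le n$, $0\le j\le m$ give a basis of $W_{n,m}$. Indeed, a shift by $p$ only rescales the first product. Its $n+1$ shifts by powers of $q$ have a triangular evaluation matrix at $z=\tilde yq^{-1},\dots,\tilde yq^{n-1}$. The same holds for the second product with $p,q$ exchanged. So $K$ is a nondegenerate symmetric tensor in $W_{n,m}\otimes W_{n,m}$, and $\langle f,K(\cdot,y)\rangle=f(y)$ defines a symmetric bilinear form on $W_{n,m}$.

As $\ell^2\to q^{-n}p^{-m}$, the factor $1/\Gamma(\ell^2)$ vanishes and only pinching poles contribute to the following integral \cite{DS,DS2}. For even $h$,
\begin{equation}\label{M}
\frac1{\Gamma(\ell^2)}\int\Gamma(\ell z^\pm x^\pm)\,h(x)\,d\mu(x)\ \longrightarrow\ \sum_{x\in z\Omega}\mathsf m(z,x)\,h(x),
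\end{equation}
with meromorphic coefficients $\mathsf m$ independent of $h$.

Now apply \eqref{R} to $K(x_1,y)\Phi(x_2)$, with $\Phi\in\cO$ and generic $g_1,g_2$. If we integrate over $x_2$ first, then $K$ adds the parameters $\sqrt{pq}\,\ell^{-1}y^{\pm1}$ to the list in Lemma~\ref{Lreg}. At the special spin their product is $q^{n+1}p^{m+1}$, which causes no pinch. So the limit in $g_1$ is the value of the continued operator on $K(\cdot,y)\otimes\Phi$. If instead we integrate over $x_1$ first, then \eqref{beta} applies and leaves an integral of the form \eqref{M}. Comparing the two gives, for $f\in W_{n,m}$,
\begin{equation}\label{red}
[\R(u)(f\otimes\Phi)](\cdot,z)=c(u)\sum_{x\in z\Omega}\mathsf m(z,x)\,
\bigl\langle f,\phi_{z,x}^{\sqrt{pq}\,\alpha_-}\bigr\rangle\,\Phi(x)\,\phi^{\alpha_+}_{z,x},
\qquad c(u)=\frac{\Gamma(\alpha_-^2)}{\Gamma(\alpha_+^2/\ell^2)} .
\end{equation}
This is the formula of \cite{CDS}, and by Lemma~\ref{Lreg} it holds for all $g_2$. It shows that $\R$ maps $W_{n,m}\otimes\cO$ into $W_{n,m}\otimes\cM$. By the symmetry between the two spaces, $\R$ preserves $W_{n,m}\otimes W_{n',m'}$ when both spins are special. The main result of \cite[Sects.~5, 6]{CDS} is that, for incommensurate bases and either sign of each $\ell_i$, the matrices \eqref{red} satisfy \eqref{YBE}.

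\emph{Inversion.} Put $\hat\alpha=\sqrt{pq}\,\ell/\alpha$ and $\gamma(\alpha)=\Gamma(\alpha^2/\ell^2)/\Gamma(\alpha^2)$. The reflection formula gives $\phi_{z,x}^{\sqrt{pq}\,\alpha}=\phi_{x,z}^{\hat\alpha}$. Formulas \eqref{beta} and \eqref{M} give
\begin{equation}\label{dual}
\sum_{x\in z\Omega}\mathsf m(z,x)\,\phi^\alpha_{z,x}(y)\,\phi^{\hat\alpha}_{z,x}(y')=\gamma(\alpha)K(y,y').
\end{equation}
The sum has $\dim W_{n,m}$ terms, so $\mathsf m(z,x)\langle\phi^\alpha_{z,x},\phi^{\hat\alpha}_{z,x'}\rangle=\gamma(\alpha)\delta_{xx'}$. This is a two-index form of the biorthogonality in \cite{Ros}.

Apply \eqref{red} at $u$ and then at $-u$. The result at $z$ is a sum over $x\in z\Omega$ and $x'\in x\Omega$. Biorthogonality selects $x'=z$ and contributes $\gamma(\alpha_+)$. The remaining sum over $x$ is \eqref{dual} with $\alpha=\alpha_-$. Hence
$$
\R(-u)\R(u)=c(u)\,c(-u)\,\gamma(\alpha_+)\,\gamma(\alpha_-)=1 .
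$$

\emph{Commensurate bases.} For each $i$, choose a summand $W_{n_i,m_i}$ of $\cV_{\lambda_i}$. Replace $q$ by $q_\epsilon$ and move $g_i$ so that $\lambda_i=q_\epsilon^{-n_i}p^{-m_i}$. (In (i) the spin $g_2$ stays fixed.) Extend bases of the chosen spaces as in Lemma~\ref{Lflat}. By Lemma~\ref{Lreg}, $\R$ applied to these families is holomorphic at $\epsilon=0$.

Lemma~\ref{Lflat} now shows that $\R$ maps $W_{n_1,m_1}\otimes\cO$ into $W_{n_1,m_1}\otimes\cM$ and preserves $W_{n_1,m_1}\otimes W_{n_2,m_2}$. Its matrix there is the limit of the matrices \eqref{red}, written in the extended bases. The inversion relation and the YBE pass to the limit.

Different summands require different deformations. By joint holomorphy, however, all the limits are restrictions of the one operator \eqref{R}. They therefore agree on intersections, and all the statements extend linearly to the sums \eqref{V}.

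\emph{Maximality.} Take $\ell_2=q^{-1/2}$ and use \eqref{red} with the spaces exchanged. Then $\Omega=\{q^{\pm1/2}\}$, and $\mathsf m(z,q^{\pm1/2}z)$ is a constant divided by $\theta_p(z^2)$ or $\theta_p(z^{-2})$, respectively. This case extends to all bases by continuity. The matrix elements of $\R$ in the second space are multiples of $D_F$ with
$$
F(z)=\theta_p(\alpha_+zy^\pm,\ \sqrt{pq}\,\alpha_-zy'^{\pm})/\theta_p(z^2).
$$
As $u,y,y'$ vary, these functions span $\cA_{\lambda_1}$. The choice $\ell_2=p^{-1/2}$ gives the other half of the double. So $V$ is invariant, and Theorem~\ref{T1} applies.
\end{proof}

\subsection{Two four-dimensional reductions}

Let $p=q$ and $\lambda=p^{-2}$. Then
$$
\cV_\lambda=\Theta_2(p)\oplus\C\,\xi,\qquad \xi=z\partial_z\bigl(z^{-1}\theta_p(z^2)\bigr).
$$
Three independent Sklyanin generators have the form $\varphi N$, with $\varphi$ in the three-dimensional space $w^{-1}\Theta_2(p)$. They annihilate $\Theta_2(p)$ and send $\xi$ to a basis of $\Theta_2(p)$, like the translations in the affine representation of the Euclidean algebra. So this module is not semisimple.

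If one simply sets $p=q$ in the matrices of these generators in the product basis of $\Theta_1(p)\otimes\Theta_1(q)$, they become zero, by \eqref{sharp}. Thus $\cV_\lambda$ is not that specialization. Its $16\times16$ R-matrix arises by a contraction, as happens for the Euclidean quantum group \cite{CGST}.

Let $p=-q$ and $\lambda=p^{-2}$. Then $a=b=2$, and $\cV_\lambda=\Theta_2(p)+\Theta_2(q)$ has dimension four. Its $16\times16$ R-matrix contains two spin 1 matrices, one for each base, glued along a common two-dimensional subspace.

\section{Reduction to a grid and the Felderhof model}

By Theorem~\ref{T2}, restriction to a subspace is possible only for countably many spins. Felderhof's matrix has a continuous parameter in each space, so it calls for a different reduction.

Let $q^a=p^b=P$ again. Choose $\zeta$ with $\zeta^4=p$ and $\zeta^2\notin\Lambda$. This is possible: if $-1\in\Lambda$, then $a$ and $b$ are both even, and $p$ is not a square in $\Lambda$. Put
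$$
\varepsilon=(-\sqrt{pq})^{-a}\,\zeta^{6ab+2a-4b}\,q^{-3a(a-1)/2}.
$$
The relation $q^a=p^b$ gives $\varepsilon^2=1$, and $\varepsilon=1$ when $a$ is even. For odd $a$ we arrange $\varepsilon=1$ by replacing $\eta$ with $\eta+\frac12$ if necessary. This changes $\sqrt{pq}$ but not $p$ or $q$.

Let $\mathbb G\subset\zeta\Lambda$ be a set of representatives modulo $P^\Z$. It has $ab$ points. Define
\begin{equation}\label{grid}
\mathsf R(u)_{z_1z_2}^{x_1x_2}=\frac{\Gamma(B'z_1^\pm z_2^\pm,\,A_1z_2^\pm x_1^\pm,\,Bx_1^\pm x_2^\pm,\,A_2z_1^\pm x_2^\pm)}{\Gamma(x_1^{\pm2},x_2^{\pm2})},\qquad z_i,x_i\in\mathbb G .
\end{equation}
Up to a scalar, this is the kernel of \eqref{R}.

\begin{theorem}\label{T3}
For all complex spins, the matrices \eqref{grid} are invertible for generic $u$ and satisfy \eqref{YBE}.
\end{theorem}

\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be generic with product $\sqrt{pq}$, and let $z_1,z_2,z_3\in\zeta\Lambda$. Let $t_1,\dots,t_6$ be the numbers $\alpha_rz_r^{\pm1}$, and put
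$$
\Delta(x;t)=\frac{\prod_r\Gamma(t_rx^\pm)}{\Gamma(x^{\pm2})\prod_{r<s}\Gamma(t_rt_s)} .
$$
The difference equations for $\Gamma$ and \eqref{mult} give
$$
\frac{\Delta(Px;t)}{\Delta(x;t)}=x^{6ab-4a-4b}\prod_{r=1}^6\frac{[t_rx]_a}{[t_r/x]_a}.
$$
By \eqref{mult}, the right side is unchanged when $x$ or some $z_r$ is multiplied by $p$ or $q$. At $x=z_1=z_2=z_3=\zeta$ it equals $\varepsilon=1$. So $\Delta$ is $P$-periodic on $\zeta\Lambda$.

We use the following identity from the proof of \cite[Theorem~1]{Sp2}:
\begin{gather*}
\Delta(x;qt_1,t_2,\dots,t_5,t_6/q)-\Delta(x;t)=J(x/q)-J(x),\\
J(x)=\Delta(x;t)\,\frac{t_1\,\theta_p(pqt_1/t_6)\prod_{r=1}^5\theta_p(t_rx)}{x\,\theta_p(x^2,pqx/t_6)\prod_{r=2}^5\theta_p(t_1t_r)} .
\end{gather*}
Take $t_1=\alpha_rz_r$ and $t_6=\alpha_r/z_r$. The ratio $J/\Delta$ is $p$-periodic, and it has no poles on $\zeta\Lambda$ because $\zeta^2\notin\Lambda$. So the right side sums to zero over $\mathbb G$. The same is true with $p$ and $q$ exchanged. Hence $\sum_{x\in\mathbb G}\Delta(x;t)$ does not depend on $z_1,z_2,z_3\in\zeta\Lambda$.

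Let $\mathsf M(\alpha)$ be the matrix $\Gamma(\alpha z^\pm x^\pm)/\Gamma(x^{\pm2})$ on $\C^{\mathbb G}$, and let $\mathsf S(\alpha)$ be multiplication by $\Gamma(\alpha z_1^\pm z_2^\pm)$. We have proved the star-triangle relation
\begin{equation}\label{STR}
\mathsf M_i(\alpha_1)\,\mathsf S(\alpha_2)\,\mathsf M_i(\alpha_3)=\mathcal N\,\mathsf S(\alpha_1\alpha_2)\,\mathsf M_i(\alpha_1\alpha_3)\,\mathsf S(\alpha_2\alpha_3),\qquad i=1,2,
\end{equation}
with a meromorphic scalar $\mathcal N$.

At $y\in\Lambda$ the function $\Gamma(y^{\pm1})=1/\theta_p(y)\theta_q(1/y)$ has a double pole only if $y\in P^\Z$, and at most a simple pole otherwise. Also $zx\notin\Lambda$ for $z,x\in\mathbb G$. Therefore $\mathsf M(\alpha)/\Gamma(\alpha)^2\to1$ as $\alpha\to1$. So $\mathsf M(\alpha)$ is invertible for generic $\alpha$, and $\mathcal N\not\equiv0$.

The matrix \eqref{grid} is $\mathsf S(B')\mathsf M_1(A_1)\mathsf M_2(A_2)\mathsf S(B)$ followed by the permutation of the two spaces. It is therefore generically invertible. We now use the argument of \cite{DS}. The factors $\mathsf M_1,\mathsf S_{12},\mathsf M_2,\mathsf S_{23},\mathsf M_3$ correspond to the simple transpositions of the six parameters of three spaces. Non-adjacent factors commute, and \eqref{STR} is the braid relation. The two sides of \eqref{YBE} correspond to reduced words for the same permutation, so they agree up to a meromorphic scalar.

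Taking determinants shows that this scalar is a root of unity, hence constant. Finally let $g_1=g_2$ and $u-v\to0$. Then $A_1,A_2\to1$ and $BB'\to pq$, so the rescaled matrix $\mathsf R_{12}(u-v)$ tends to the permutation. In this limit \eqref{YBE} holds exactly, so the constant is $1$.
\end{proof}

Consider the case $p=q^2$. Here $a=2$, $b=1$ and $\zeta^2=-q$, and we take $\mathbb G=\{\zeta,\zeta/q\}=\{\zeta,-1/\zeta\}$. The measure is the same at both points. The weight $\Gamma(\alpha z^\pm x^\pm)$ depends only on whether $z=x$. The ratio of its value for $z\ne x$ to its value for $z=x$ is
$$
\nu(\alpha)=\frac{\theta_p(\alpha,-\alpha/q)}{\theta_p(-\alpha,\alpha/q)}
=\ii\,\frac{\operatorname{sn}\operatorname{dn}}{\operatorname{cn}}(2\mathrm Kv),\qquad \alpha=e^{2\pi\ii v},
$$
where the Jacobi functions have nome $q$ and quarter-period $\mathrm K$. These are the $Z$-invariant Ising weights. Up to a scalar and the permutation, \eqref{grid} becomes
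$$
\mathsf S(B')\,\bigl[(1+\nu(A_1)\sigma_1)\otimes(1+\nu(A_2)\sigma_1)\bigr]\,\mathsf S(B),\qquad
\mathsf S(\alpha)\propto1+\nu(\alpha)+(1-\nu(\alpha))\,\sigma_3\otimes\sigma_3 .
$$
Each of the three factors commutes with $\sigma_1\otimes\sigma_1$ and has equal determinants on its two eigenspaces. In the eigenbasis of $\sigma_1$, the product is therefore an eight-vertex matrix satisfying the free-fermion condition. It depends on a modulus, a spectral parameter and one free spin for each space.

This is the R-matrix of the $Z$-invariant checkerboard Ising model. Baxter \cite{Bax2} showed that this model is equivalent to the free-fermion model, whose elliptic parametrization is due to Felderhof \cite{Fel}; see also \cite{BSt}. So the integral operator behind Felderhof's model is \eqref{R} itself, and the matrices \eqref{grid} form a hierarchy containing it.

\section{Conclusion}

For all bases in the punctured unit disc, we have found the largest finite-dimensional space of holomorphic functions to which the elliptic R-operator restricts. It exists exactly when $1/\lambda=q^np^m$ with $n,m\ge0$. For commensurate bases it is described by a nodal curve and one additional function $\xi$, and its R-matrices go beyond those of \cite{CDS}. The same bases admit a reduction to a grid for every spin.

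We have not classified the abstract finite-dimensional modules of the double that admit R-matrices. In particular, we do not prove that subspaces and grids exhaust all conceivable reductions. It would also be useful to describe the submodules of $\cV_\lambda$ preserved by the R-operator, to study the spin chains built on the non-semisimple modules, and to extend the results to higher rank.

\end{document}
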